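\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb C}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\Mm}{\mathcal M}
\newcommand{\De}{\Delta}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[Rationally connected minimal models]{On boundedness and finiteness of rationally connected minimal models}
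\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rationally connected klt minimal models with fixed dimension, fixed Iitaka volume and coefficients in a rational DCC set form a bounded family, and so do all their log canonical models over the base of the Iitaka fibration. No polarization on the fibers is assumed, and the fibers need not be uniruled. As a consequence, a klt pair on a rationally connected variety has only finitely many minimal models up to isomorphism, whatever its Kodaira dimension. The proof uses the recently announced abundance and index theorems.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: introduction}

The ground field is $\Cc$.

A klt pair of log general type has finitely many minimal models \cite{BCHM10}, and such models are bounded once the dimension, the coefficients and the volume are fixed \cite{HMX18, MST20}. In smaller Kodaira dimension, a good minimal model $(X,B)$ has an Iitaka fibration
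\[
f\colon X\to S,\qquad K_X+B\sim_\Qq f^*D,\qquad D \text{ ample},
\]
and the role of the volume is played by the \emph{Iitaka volume} $D^{\dim S}$. This number does not see the fibers of $f$. Finiteness of minimal models up to isomorphism is then a conjecture of Kawamata and Matsuki (\cite{Kaw97}, \cite[Conjecture 12.3.6]{Mat02}), while boundedness is false in general.

We prove both properties when the total space $X$ is rationally connected. In fact, the following weaker condition is enough.
\begin{itemize}
\item[$(*)$] A general fiber of $f$ is contracted by the maximal rationally connected fibration of $X$.
\end{itemize}
It holds if $X$ is rationally connected, and also if the general fiber of $f$ is.

\begin{theorem}\label{thm: main}
Fix $d\in\Zz_{>0}$, a DCC set $\Phi\subset\Qq\cap[0,1]$ and $v>0$. Consider the projective klt pairs $(X,B)$ of dimension $d$, with coefficients in $\Phi$, such that $K_X+B$ is nef of Iitaka volume $v$ and the Iitaka fibration $f\colon X\to S$ satisfies $(*)$.
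\begin{enumerate}
\item The pairs $(X,\Supp B)$, together with the morphisms $f$, form a bounded family.
\item Let $\De$ run over all $\Rr$-boundaries on these $X$ such that $(X,\De)$ is klt and $K_X+\De$ is pseudo-effective over $S$. Then the log canonical models of the pairs $(X,\De)$ over $S$ form a bounded family.
\end{enumerate}
\end{theorem}

Part (2) is a counterpart of the finiteness theorem of \cite{Li20}, where $X$ is fixed and $\De$ moves in a polytope. Here $X$ varies, and there is no restriction on the support or the coefficients of $\De$. For a fixed variety, questions of this kind are studied in \cite{LL26}. Remark \ref{rmk: sharp} discusses the hypotheses.

\begin{corollary}\label{cor: finite}
Let $(X,B)$ be a projective klt pair with real coefficients such that $K_X+B$ is pseudo-effective. Suppose that $X$ is rationally connected, or more generally that the Iitaka fibration satisfies $(*)$. Then $(X,B)$ has only finitely many minimal models up to isomorphism of pairs.
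\end{corollary}

The closest earlier result is due to F.~Xu \cite{Xu26}. Assuming good minimal models, he proves boundedness and the cone conjecture for rationally connected klt Calabi--Yau pairs. This is the case where $S$ is a point; boundedness in codimension one was known there by \cite{BDCS24, HJ24, Bir23}. When $\dim S>0$, the boundedness theorems that we know of assume that the fibers are of Fano type \cite{Bir24} or carry a polarization of bounded degree \cite{Bir22, Fil24}. Likewise, the known approach to finiteness takes the cone conjecture for the fibers as an input \cite{Kaw97, LZ25}, and that conjecture is open for Calabi--Yau threefolds. Our fibers can be Calabi--Yau manifolds of any dimension. For instance, let $X\to\Pp^1$ be the total space of a general anticanonical pencil on $(\Pp^1)^d$, and let $B$ be one half of the sum of three general fibers.

Two of our inputs come from preprints of 2026: the existence of good minimal models \cite{OAI26a} and the index theorem for slc Calabi--Yau pairs \cite{OAI26b}. They are stated in Theorem \ref{thm: inputs} and used as black boxes. A reader may prefer to regard them as hypotheses in dimension at most $d$; both are established for $d\le 3$. We prove nothing about non-uniruled varieties that are not of general type, so the Kawamata--Matsuki conjecture remains open in general.

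Here is the idea of the proof. We show that every effective divisor $H$ on $X$ becomes, after flops and up to linear equivalence over $S$, a divisor with bounded support on a bounded model (Proposition \ref{prop: adapted}). Its coefficients remain arbitrary. Finiteness of log canonical models on a polytope then bounds the ample model of $H$, which is $X$ itself when $H$ is ample. The induction alternates between two moves. If $B$ has a horizontal component, we subtract it from $H$ until a Mori fiber space appears, and this lowers $\dim X$. This move follows \cite{BDCS24, Xu26}. If $B$ is vertical, the fibers are not uniruled, and $(*)$ forces a Mori fiber space $S\dto T$ on the base. We then replace $B$ by another vertical boundary, for which a birational model of $X$ is log Calabi--Yau over $T$. This lowers $\dim S$. The new pair is not crepant to the old one, but the difference is pulled back from a bounded divisor on a bounded model of $S$.

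Section \ref{sec: preliminaries} fixes the notation and collects the quoted results. Section \ref{sec: denominators} bounds the denominators in the canonical bundle formula. Theorem \ref{thm: main} and Corollary \ref{cor: finite} are proved in Section \ref{sec: boundedness}.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Notation and conventions}
Varieties are normal and projective, except for parameter spaces. A contraction is a surjective morphism with connected fibers. A \emph{small modification} of $X$ over $S$ is a variety over $S$ which is isomorphic to $X$ in codimension one; it need not be $\Qq$-factorial. We write $G^+$ and $G^-$ for the positive and negative parts of a divisor $G$, and $G^h$ for its horizontal part.

The log discrepancy is denoted by $a(E,X,B)$. For a birational model $Y$ of $X$, we define $B_Y$ by $\mult_EB_Y=1-a(E,X,B)$. If $K_X+B$ is pulled back from $S$ and $Y$ is a model over $S$, then $K_Y+B_Y$ is the pullback of the same divisor. A \emph{terminal model} of a klt pair is a $\Qq$-factorial crepant model extracting exactly the exceptional divisors with log discrepancy at most $1$. It exists by \cite[Corollary 1.4.3]{BCHM10}.

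Let $R(X)$ be the base of the maximal rationally connected fibration of a resolution of $X$. It is not uniruled \cite{GHS03}. For a contraction $X\to S$, condition $(*)$ says that $\Cc(R(X))\subset\Cc(S)$.

\subsection{Bounded families}\label{subsec: bounded}
A \emph{diagram} consists of finitely many varieties, rational maps between them, and reduced divisors on them. A set of diagrams is \emph{bounded} if its members are fibers of finitely many projective families over varieties. Equivalently, the varieties, the divisors and the graphs of the maps have bounded degrees in suitable projective embeddings. When $S$ comes with a very ample divisor $A$, a general member of $|A|$ is understood to be part of every diagram containing $S$.

We often enlarge the members of a bounded set by \emph{spreading out}. By Noetherian induction, we may assume that they form a dense set of fibers of one family over a variety $V$. We may replace $V$ by a variety \'etale over it, and so we may label the components of the divisors. It then suffices to make the construction on the geometric generic fiber, provided that the required properties pass to the fibers over a dense open subset. Since $\overline{\Cc(V)}\simeq\Cc$, theorems over $\Cc$ apply to this fiber. In particular, normalizations, log resolutions, compositions and preimages of divisors can be added to a bounded set of diagrams.

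Suppose that $(Y,\Sigma)$ is log smooth and bounded, and $\epsilon>0$ is fixed. By \cite[Proposition 2.36]{KM98}, a bounded sequence of blow-ups extracts every divisor $E$ with $a(E,Y,(1-\epsilon)\Sigma)\le1$. We also recall that $K_Y\cdot A_Y^{n-1}\ge-(n+1)A_Y^n$ for a very ample divisor $A_Y$ on any $n$-dimensional $Y$. Hence an effective divisor $B_Y$ has bounded degree as soon as $Y$ and $K_Y+B_Y$ do.

\begin{theorem}[{\cite{Bir24}; see \cite[Theorem 2.4]{Xu26} for this form}]\label{thm: FT}
Fix $d,r$ and $\epsilon>0$. Let $(X,B)$ be an $\epsilon$-lc pair of dimension $d$ whose non-zero coefficients are at least $\epsilon$. Let $g\colon X\to Z$ be a contraction such that $K_X+B\sim_\Rr g^*L$ and $-K_X$ is big over $Z$. Suppose that $A$ is very ample on $Z$, $A^{\dim Z}\le r$ and $A-L$ is ample. Then the diagrams $(X,\Supp B)\to Z$ are bounded.
\end{theorem}

\subsection{Minimal models and log canonical models}
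We use minimal, weak log canonical and ample models as in \cite[\S3.6]{BCHM10}, except that minimal models need not be $\Qq$-factorial. Those obtained by running an MMP on a $\Qq$-factorial variety are of course $\Qq$-factorial. As in \cite{Li20}, the log canonical model of $(X,\De)$ is the ample model of $K_X+\De$, and it may have smaller dimension than $X$.

\begin{theorem}\label{thm: inputs}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 11.1]{OAI26a})} A projective klt pair $(X,\De)$ with real coefficients and $K_X+\De$ pseudo-effective has a good minimal model.
\item \textup{(\cite{OAI26b})} For every $n$ and every finite set $\Psi\subset\Qq\cap[0,1]$, there is $q\in\Zz_{>0}$ with the following property. If $(F,\De)$ is a connected projective slc pair of dimension $n$, with coefficients in $\Psi$ and $K_F+\De\sim_\Qq0$, then $q(K_F+\De)\sim0$.
\end{enumerate}
\end{theorem}

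Adding the pullback of a sufficiently ample divisor gives (1) over any projective base (see \cite[Proposition 2.2]{Xu26}). It follows that a relatively nef klt adjoint divisor is relatively semi-ample, and that a klt MMP with scaling of an ample divisor terminates (see \cite[Theorem 4.1]{Bir12}).

\subsection{Canonical bundle formula}\label{subsec: cbf}
Let $(X,B)$ be a klt pair with rational coefficients, and let $f\colon X\to S$ be a contraction with $K_X+B\sim_{\Qq,S}0$. Suppose that $b(K_X+B)\sim0$ on the generic fiber. Then there are a rational $b$-canonical form $\omega$ on $X$ and a $\Qq$-Cartier divisor $D$ on $S$ such that
\begin{equation}\label{eq: form}
\tfrac1b\di(\omega)+B=f^*D.
\end{equation}
If $E$ is a vertical prime divisor over $X$, then $\ord_E$ restricts on $\Cc(S)$ to $m_E\ord_P$, where $P$ is a prime divisor over $S$ and $m_E\in\Zz_{>0}$. We say that $E$ \emph{lies over} $P$. The discriminant and moduli b-divisors are given by
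\begin{equation}\label{eq: discriminant}
\mult_P\bB=1-\min_{E\text{ over }P}\frac{a(E,X,B)}{m_E},\qquad \mu^*D=K_{S'}+\bB_{S'}+\bM_{S'}
\end{equation}
for every birational morphism $\mu\colon S'\to S$. By \cite{Amb04}, $\bM$ descends to a nef divisor on some model. Thus $(S,\bB_S+\bM)$ is a generalized klt pair in the sense of \cite{BZ16}; in particular $S$ has rational singularities. The b-divisor $\bM$ is b-semi-ample by \cite{BFMT25}. This last result only requires the boundary to be effective and klt over the generic point of $S$.

\begin{theorem}[{\cite[\S1]{Bir21b}}]\label{thm: gpairs}
Fix $n,p\in\Zz_{>0}$, a DCC set $\Psi$ and $v,r>0$. Let $(S,B_S+\bM)$ be a projective generalized klt pair of dimension $n$. Suppose that the coefficients of $B_S$ lie in $\Psi$, that $p\bM$ is b-Cartier, and that $D=K_S+B_S+\bM_S$ is ample.
\begin{enumerate}
\item If $D^n=v$, then $S$ has a very ample divisor $A$ with $A^n$ and $D\cdot A^{n-1}$ bounded.
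\item Suppose that $A$ is very ample, $A^n\le r$ and $D\cdot A^{n-1}\le r$. Then there is a log resolution $\mu\colon(\bar S,\bar\Sigma)\to S$, in a bounded set, such that $\bar\Sigma$ contains the exceptional divisors and the strict transform of $B_S$, and $\bM$ descends to a divisor of bounded degree on $\bar S$.
\end{enumerate}
\end{theorem}

Part (2) is Birkar's theorem on the descent of nef divisors to bounded models, applied to the nef part $\bM+A$. The map $\bar S\dto S$ is a morphism because $A$ also descends to $\bar S$.

\section{Denominators in the canonical bundle formula}\label{sec: denominators}

The three results in this section adapt known arguments, and we claim no novelty for them. The first goes back to \cite{FM00}, where the bound depends on a Betti number of the fiber; see \cite{OAI26c} for uniform bounds when $\dim X\le 4$.

\begin{proposition}\label{prop: denominators}
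Given $d$ and $b$, there is a multiple $p$ of $b$ such that $p\bM$ is b-Cartier in the setting of \eqref{eq: form}, whenever $\dim X\le d$.
\end{proposition}

\begin{proof}
Since $\bM$ descends to a smooth model, it is enough to bound the denominator of $\mult_P\bM$ for a prime divisor $P$ on a smooth model $S'$. Let $W\to S'$ be a log resolution of $(X,B)$ and of the preimage of $P$. By \eqref{eq: form} and \eqref{eq: discriminant}, $\mult_P\bM$ is congruent modulo $\Zz$ to
\[
\tau=\min_E\frac{\frac1b\ord_E\omega+1}{m_E},
\]
where $E$ runs over the prime divisors of $W$ over $P$. Cut $S'$ by general hyperplanes and take the residue of $\omega$. This reduces us to the case where $S'$ is a curve $C$ and $P$ is a point.

Put $\De=(B_W^h)^++(W_P)_{\rm red}$. The pair $(W,\De)$ becomes klt after subtracting a small multiple of the fiber $W_P$. Hence an MMP gives a dlt good minimal model $g\colon(Y,\De_Y)\to C$. On the generic fiber, $K_W+\De$ is $\Qq$-linearly equivalent to the exceptional divisor $(B^h_W)^-$. So this divisor is contracted and $K_Y+\De_Y\sim_{\Qq,C}0$. Near the fiber over $P$, we can therefore write $\frac1b\di(\omega)+\De_Y=\tau'g^*P$. On $W$, the divisor $\frac1b\di(\omega)+\De-\tau W_P$ is effective near $W_P$ and omits a component of $W_P$. Pushing it forward gives $\tau'\ge\tau$. Since the MMP is $(K_W+\De)$-negative, this divisor is also at least $(\tau'-\tau)W_P$. Thus $\tau'=\tau$.

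Let $F=(Y_P)_{\rm red}$. By adjunction, $(F,\De_F)$ is a connected slc pair with $K_F+\De_F\sim_\Qq0$. The horizontal coefficients of $\De_Y$ lie in $\frac1b\Zz$, so the coefficients of $\De_F$ lie in a fixed DCC set. By \cite[Theorem 1.5]{HMX14}, they lie in a fixed finite set. At a codimension one point of $F$, either $Y$ is smooth, or $(Y,\De_Y)$ is plt with a cyclic quotient singularity of some order $m$. In the second case the coefficient of $\De_F$ lies in $[1-\frac1m,1)$, so $m$ is bounded. Using Theorem \ref{thm: inputs} (2), we obtain a multiple $p$ of $b$, depending only on $d$ and $b$, with the following property. The divisor $L=p(K_Y+\De_Y)$ is Cartier along an open set $F^\circ\subset F$ whose complement has codimension at least two in $F$, and $L|_{F^\circ}\sim0$.

Let $k$ be the denominator of $p\tau$, and let $t$ be a local parameter at $P$. Near $F$, we have $L\sim p\tau g^*P$. Hence the normalization $\widetilde Y\to Y$ of the base change $t=s^k$ is the cyclic cover given by $kL\sim0$. It is \'etale in codimension one, so $\widetilde Y$ is klt and thus Cohen--Macaulay. The fiber $\{s=0\}$ is a connected Cartier divisor on $\widetilde Y$, and is therefore connected in codimension one. On the other hand, $L|_{F^\circ}$ is trivial and all regular functions on $F^\circ$ are constant. So the cover splits into $k$ sheets over $F^\circ$. Hence $k=1$.
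\end{proof}

\begin{proposition}\label{prop: very ample}
Fix $d,\Phi,v$ as in Theorem \ref{thm: main}. There are $N$ and $r$ with the following property. Let $(X,B)$ be a klt pair of dimension $d$, with coefficients in $\Phi$, such that $K_X+B$ is nef of Iitaka volume $v$. Let $f\colon X\to S$ be its Iitaka fibration. Then $N(K_X+B)\sim f^*A$ for a very ample divisor $A$ with $A^{\dim S}\le r$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.5]{HMX14} and Theorem \ref{thm: inputs} (2), applied to the geometric generic fiber, \eqref{eq: form} holds with a fixed $b$. We may assume that $n=\dim S>0$. It suffices to find a bounded $l$ such that $lD$ is Cartier and very ample. The coefficients of $\bB_S$ lie in a DCC set by \cite[Theorem 1.1]{HMX14}, and $p\bM$ is b-Cartier by Proposition \ref{prop: denominators}. So Theorem \ref{thm: gpairs} gives a bounded $\mu\colon(\bar S,\bar\Sigma)\to S$. The Cartier divisor $p\bM_{\bar S}$ is nef of bounded degree. It becomes very ample after adding $K_{\bar S}$ and $n+2$ hyperplane sections, so it also moves in a bounded family.

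Suppose that the least possible $l$ tends to infinity along a sequence. After passing to a subsequence, these data are fibers of one family over a variety $V$, and every dense open subset of $V$ contains almost all of the corresponding points. We may also assume that the coefficients of the non-exceptional components of $\bB_{\bar S}$ are non-decreasing. Let $\xi_k$ be the divisor $K_{\bar S}+\bB_{\bar S}+\bM_{\bar S}$ on the whole family, formed with the coefficients of the $k$-th member. It is nef and $\mu$-numerically trivial on the $k$-th fiber, and hence on the geometric generic fiber. By the negativity lemma, $\xi_k-\xi_1\ge0$. Therefore
\[
0=\xi_k^n-\xi_1^n\ge(\xi_k-\xi_1)\cdot\xi_k^{n-1}.
\]
On the $k$-th fiber, the right side is the degree of $\mu_*(\xi_k-\xi_1)$ with respect to an ample divisor. So this pushforward vanishes, and the negativity lemma gives $\xi_k=\xi_1$.

The geometric generic fiber of the family of varieties $S$ has rational singularities. Thus a multiple of $\xi_1$ is the pullback of a Cartier divisor there \cite[Proposition 12.1.4]{KM92}. This spreads out, and the Cartier divisor is ample on a dense set of fibers. So a fixed multiple is very ample over a dense open subset of $V$, a contradiction.
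\end{proof}

\begin{proposition}\label{prop: Fano base}
Given $d$ and $N$, there is a multiple $q$ of $N$ with the following property. Let $(X,B)$ be a klt pair of dimension at most $d$. Let $g\colon X\to Z$ be a contraction such that $-K_X$ is ample over $Z$ and $N(K_X+B)\sim g^*L$ with $L$ Cartier. Then there is a klt pair $(Z,\De_Z)$ such that $q(K_Z+\De_Z)\sim\frac qNL$.
\end{proposition}

\begin{proof}
Apply \eqref{eq: form} with $b=N$ and $D=L/N$. We claim that there is a multiple $q\ge2$ of $N$, depending only on $d$ and $N$, such that $q\bM$ is base point free on a high model $Z'$. Given this, let $\De_Z$ be $\bB_Z$ plus $\frac1q$ times the pushforward of a general member of $|q\bM_{Z'}|$.

The generic fiber $F$ of $g$ is a $\frac1N$-lc Fano variety over $\Cc(Z)$. By \cite[Theorem 1.1]{Bir21a}, a fixed multiple of $-K_F$ embeds it with bounded degree. So $(F,NB|_F)$ gives a $\Cc(Z)$-point of a flag Hilbert scheme of finite type that depends only on $d$ and $N$. The locus parametrizing klt pairs with $N(K_F+B_F)\sim0$ is constructible. Divide it into finitely many smooth affine varieties $V$. We can do this so that, over each $V$, the $N$-th relative log canonical sheaf has a generator $\sigma$, and both the universal pair and the cyclic cover given by $\sqrt[N]{\sigma}$ have simultaneous log resolutions. By \cite{BFMT25}, each $V$ has a smooth compactification $\bar V$ on which the moduli b-divisor descends to a semi-ample divisor $M_{\bar V}$. Choose $q$ such that all the divisors $qM_{\bar V}$ are base point free.

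For one of these $V$ and a high model $Z'$, we obtain a morphism $\phi\colon Z'\to\bar V$ whose image meets $V$. Recall the description of the moduli divisor in \cite[\S5]{Amb04} and \cite[\S8.4]{Kol07}. The form $\sqrt[N]{\sigma}$ generates a Hodge line bundle in a variation of Hodge structure on $V$. After a generically finite base change which makes the local monodromies unipotent, the moduli divisor is the divisor of this section in the canonical extension. In the unipotent case, canonical extensions and their Hodge filtrations commute with pullback by morphisms of log smooth pairs, whether or not these are dominant. The form $\phi^*\sigma$ differs from the relative form defined by $\omega$ by an element of $\Cc(Z)^*$. Hence $q\bM_{Z'}\sim\phi^*(qM_{\bar V})$, which proves the claim.
\end{proof}

\section{Boundedness of log canonical models and its corollary}\label{sec: boundedness}

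\begin{definition}
Let $\Mm(d,N,r)$ be the set of contractions $f\colon(X,B)\to S$ satisfying $(*)$ such that $(X,B)$ is klt, $\dim X\le d$ and
\[
N(K_X+B)\sim f^*A
\]
for a very ample divisor $A$ on $S$ with $A^{\dim S}\le r$.

Suppose that $X$ is $\Qq$-factorial and $H\ge0$ is an $\Rr$-divisor on $X$. An \emph{$H$-model} is a diagram $(X',\Supp(B'+G'))\to S$, where $X'$ is a small modification of $X$ over $S$, and $B',G'$ are the strict transforms of $B$ and of some effective divisor $G\sim_{\Rr,S}H$.
\end{definition}

For a member of $\Mm(d,N,r)$, all log discrepancies lie in $\frac1N\Zz_{>0}$. Our aim is to choose $H$-models in a bounded set, independently of $H$. We first put Shokurov's geography of log models in families, in the spirit of \cite{HMX18, MST20}.

\begin{lemma}\label{le: geography}
Fix $N$ and a bounded set of morphisms $(Y,\Sigma)\to S$ with $(Y,\Sigma)$ log smooth. Consider the $\Rr$-divisors $\De$ such that
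\[
0\le\De_0\le\De\le(1-\tfrac1{2N})\Sigma
\]
for some $\De_0$ with $N\De_0$ integral and $|N(K_Y+\De_0)|\ne\emptyset$. Let $Z$ be the log canonical model of $(Y,\De)$ over $S$. Then we can choose good minimal models $Y'$ of $(Y,\De)$ over $S$ so that the diagrams $(Y,\Sigma)\dto Y'\to Z\to S$ are bounded.
\end{lemma}

\begin{proof}
We spread out. There are finitely many choices for $\De_0$, so we may fix it. By semicontinuity, $|N(K_Y+\De_0)|\neq\emptyset$ on the geometric generic fiber, on which we now work. Thus $K_Y+\De$ is effective on the whole polytope of divisors $\De$. By \cite[Theorem 3.4]{SC11}, this polytope is a finite union of relatively open rational polytopes $Q$, such that all $\De\in Q$ have the same weak log canonical models over $S$. As shown in \cite[\S2]{LZ25}, this only requires the existence of good minimal models.

Let $Y'$ be a minimal model for one point of $Q$. On a common resolution $(\alpha,\beta)$ of $Y$ and $Y'$, write
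\[
\alpha^*(K_Y+\De)=\beta^*(K_{Y'}+\De')+E_\De.
\]
All terms are affine in $\De$. At the vertices of $\bar Q$, the divisor $E_\De$ is effective and $K_{Y'}+\De'$ is nef, hence semi-ample, over $S$. Every point of $Q$ is a convex combination of all the vertices with positive weights. So $\Supp E_\De$ and the contraction $Y'\to Z$ defined by $K_{Y'}+\De'$ do not depend on $\De\in Q$. In particular, $Y'$ is a good minimal model for all $\De\in Q$. These statements follow from finitely many conditions at the vertices, and therefore hold on all fibers over a dense open subset of the parameter space.
\end{proof}

The next lemma reduces the construction of an $H$-model to a birational question about the generic fiber.

\begin{lemma}\label{le: criterion}
Let $(X,B)\to S$ belong to $\Mm(d,N,r)$, with $X$ $\Qq$-factorial, and let $H\ge0$. Let $\pi\colon\widetilde X\to X$ be a terminal model and put $\widetilde H=\pi^*H+\Exc(\pi)$. Suppose that $(Y,\Sigma)\to S$ is birational to $X$ over $S$, and that
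\begin{enumerate}
\item[(a)] $\Supp B_Y\subset\Sigma$;
\item[(b)] on the generic fiber of $\widetilde X\to S$, the divisor $\widetilde H$ is $\Rr$-linearly equivalent to an effective divisor, each of whose components is a component of $\Sigma$ or is exceptional over $Y$.
\end{enumerate}
If the diagrams $(Y,\Sigma)\to S$ are bounded, then $H$-models can be chosen in a bounded set.
\end{lemma}

\begin{proof}
We may replace $Y$ by a higher bounded model, adding the exceptional divisors to $\Sigma$. By Subsection \ref{subsec: bounded}, we may thus assume that $(Y,\Sigma)$ is log smooth and that every prime divisor of $\widetilde X$ is a divisor on $Y$. Then $\widetilde H\sim_\Rr G_0+G_1$, where $G_0\ge0$ has all its components in $\Sigma$, and $G_1$ is vertical.

We claim that $S$ has a bounded divisor whose components span the Weil divisors of $S$ modulo the $\Qq$-Cartier divisors, over $\Qq$. Take a family of resolutions $S'\to S$. Since $S$ has rational singularities, a divisor on $S'$ which is numerically trivial over $S$ is the pullback of a $\Qq$-Cartier divisor, and $\rho(S'/S)=b_2(S')-b_2(S)$ (see \cite[\S12.1]{KM92}). This number $\rho$ is constant over a dense open subset of the parameter space. On the geometric generic fiber, choose $\rho$ divisors and $\rho$ contracted curves with invertible intersection matrix. After spreading out, these divisors span $N^1(S'/S)$ on every fiber. Their pushforwards prove the claim.

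Choose a bounded effective Cartier divisor $\Sigma_S$ on $S$ which contains the divisor in the claim, and such that $S$ and $Y\to S$ are smooth over $S^\circ=S\setminus\Supp\Sigma_S$. Add the preimage of $\Sigma_S$ to $\Sigma$, and blow up over $\Sigma_S$ to keep $(Y,\Sigma)$ log smooth. Over $S^\circ$, the strict transform of $G_1$ on $Y$ is the pullback of a divisor on $S^\circ$. By the claim, the latter extends to an $\Rr$-Cartier divisor on $S$. Subtract its pullback, and add a large multiple of the pullback of $\Sigma_S$. We obtain an effective divisor $\widetilde G\sim_{\Rr,S}\widetilde H$ with all its components in $\Sigma$. By the negativity lemma, $\widetilde G=\pi^*G+\Exc(\pi)$, where $G=\pi_*\widetilde G\sim_{\Rr,S}H$.

Let $E$ be the sum of the prime divisors contracted by $Y\dto X$. Each of them is a component of $B_Y^-$ or of $\Exc(\pi)$, so $E\le\Sigma$. Apply Lemma \ref{le: geography} with $\De_0=B_Y^+$ and $\De=B_Y^++\frac1{2N}E$. We have
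\[
K_Y+\De\sim_{\Qq,S}B_Y^-+\tfrac1{2N}E.
\]
The right side has support $E$, and its pullback to a common resolution is exceptional over $X$. So a good minimal model $X'$ of $(Y,\De)$ over $S$ contracts exactly $E$. Hence $X'$ is a small modification of $X$. The strict transforms of $B$ and $G$ lie in the image of $\Sigma$, and are therefore bounded.
\end{proof}

\begin{proposition}\label{prop: adapted}
Fix $d,N,r$. There is a bounded set of diagrams which contains an $H$-model for every $(X,B)\to S$ in $\Mm(d,N,r)$ with $X$ $\Qq$-factorial and every $\Rr$-divisor $H\ge0$ on $X$.
\end{proposition}

\begin{proof}
We use induction on $\dim X+\dim S$, for all $N$ and $r$ simultaneously. It is enough to find a bounded $(Y,\Sigma)\to S$ as in Lemma \ref{le: criterion}. To simplify the notation, we write $(X,B)$ for the terminal model and $H$ for $\widetilde H$. If $\dim X=\dim S$, we take $Y=S$ and $\Sigma=\Supp f_*B$. So assume that $\dim X>\dim S$.

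\medskip
\noindent\emph{Case 1: $B^h\neq0$.}
Let $\lambda\ge0$ be the largest number such that $H-\lambda B^h$ is pseudo-effective over $S$. For small $\eta>0$, the pair $(X,B+\eta(H-\lambda B^h))$ is klt. Let $X_1$ be a good minimal model of it over $S$, with log canonical model $X_1\to Z_1$. Then $H-\lambda B^h$ is $\Rr$-linearly equivalent over $S$ to $E$ plus the pullback of a divisor $H_{Z_1}$ which is ample over $S$. Here $E\ge0$ has support equal to the union of the contracted divisors.

The strict transform of $B^h$ dominates $Z_1$. Otherwise, a small multiple of $B^h$ could be absorbed by $E$ and the pullback of $H_{Z_1}$, against the maximality of $\lambda$. So a $(K_{X_1}+B_{X_1}-\eta B^h_{X_1})$-MMP over $Z_1$ ends with a Mori fiber space $g\colon X_2\to Z$, on which $-K_{X_2}\equiv_ZB_{X_2}$ is ample over $Z$. All these maps are crepant for $K_X+B$.

The variety $Z$ is $\Qq$-factorial, and $\Cc(R(Z))\subset\Cc(R(X))\subset\Cc(S)$. By Proposition \ref{prop: Fano base}, $Z\to S$ underlies a member of $\Mm(d-1,q,r')$, with $q$ and $r'$ depending only on $d,N,r$. Apply the induction hypothesis to an effective divisor on $Z$ which is equivalent over $S$ to the pullback of $H_{Z_1}$. We obtain an effective divisor $G_Z$ in this class, and a small modification $Z'$ of $Z$ such that $(Z',\Supp G_{Z'})\to S$ is bounded.

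Next we lift $Z\dto Z'$. Let $L$ be the strict transform on $Z$ of a very ample divisor on $Z'$. Since $g$ is extremal and $X_2$ is $\Qq$-factorial, every $g$-vertical prime divisor dominates a divisor of $Z$. Hence $g^*L$ is movable. A good minimal model $Y$ of $(X_2,B_{X_2}+\eta'g^*L)$ over $S$, for small $\eta'>0$, is thus a small modification of $X_2$. Its log canonical model over $S$ is $Z'$. Moreover, $-K_Y$ is big over $Z'$. By Theorem \ref{thm: FT}, the diagram $(Y,\Supp B_Y)\to Z'$ is bounded.

Let $\Sigma$ consist of $\Supp B_Y$ and the divisors in the preimage of $\Supp G_{Z'}$. Let $G_X\geq 0$ be the pullback of $G_Z$ by $X\dto Z$. Then
\[
H\sim_{\Rr,S}\lambda B^h+E+G_X.
\]
Each component of the right side is a component of $\Sigma$ or is exceptional over $Y$. So (a) and (b) hold.

\medskip
\noindent\emph{Case 2: $B$ is vertical.}
By $(*)$, $X$ is uniruled. Since it has terminal singularities, $K_X$ is not pseudo-effective. In particular, $B\neq0$ and $\dim S>0$.

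\smallskip
\noindent\emph{Step 1. We construct a bounded Mori fiber space birational to $S$.}
Apply \eqref{eq: form} with $b=N$ and $D=A/N$. By Proposition \ref{prop: denominators}, $p\bM$ and hence $p\bB$ are integral. Take a bounded $(\bar S,\bar\Sigma)\to S$ as in Theorem \ref{thm: gpairs} (2). After bounded blow-ups, every $P$ with $\mult_P\bB>0$ is a component of $\bar\Sigma$. The divisor $\bB_{\bar S}$ is supported on $\bar\Sigma$ and has bounded degree, and its coefficients lie in $\frac1p\Zz\cap(-\infty,1)$. So there are finitely many possibilities for these coefficients.

For a prime divisor $E$ on $X$, write $b_E=\mult_EB$. If some prime divisor of $X$ lies over $P$, put
\[
\gamma_P=\max\{b_E/m_E\mid E\subset X\text{ lies over }P\}.
\]
Let $\mathcal P$ be the finite set of those $P$ for which $\gamma_P>0$. If $E\subset X$ lies over $P$, then \eqref{eq: discriminant} gives
\[
1-\frac1p\ \ge\ \mult_P\bB\ \ge\ 1-\frac{1-b_E}{m_E}\ \ge\ \frac{b_E}{m_E}.
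\]
Thus $m_E\le p$ and $\gamma_P\le\mult_P\bB$. Consequently, the members of $\mathcal P$ are components of $\bar\Sigma$, and the numbers $\gamma_P$ lie in a fixed finite set.

We now spread out, with $\bB_{\bar S}$, $\mathcal P$ and the $\gamma_P$ constant in the family. By \eqref{eq: discriminant}, $\bM_{\bar S}$ is then defined on the family. It is nef on some fiber, hence on the geometric generic fiber, where we therefore have a generalized klt pair. By \cite[Lemma 4.5]{BZ16}, this pair has a $\Qq$-factorial model $\mu_1\colon S_1\to S$ which extracts exactly the exceptional members of $\mathcal P$. Put
\[
\Gamma=\sum_{P\in\mathcal P}\gamma_PP,\qquad D_1=\mu_1^*D-\Gamma=K_{S_1}+(\bB_{S_1}-\Gamma)+\bM_{S_1}.
\]
The right side is generalized klt, with effective boundary.

We claim that $D_1$ is not pseudo-effective. Pseudo-effectivity is preserved under specialization in smooth families, so it suffices to check this on a fiber coming from some $(X,B)$. There, the pullback $\Gamma_X$ of $\Gamma$ by $X\dto S_1$ satisfies $\Gamma_X\ge B$. If $D_1$ were pseudo-effective, then so would be $K_X+B-\Gamma_X$, and hence $K_X$. This proves the claim.

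By \cite[Lemma 4.4]{BZ16}, a $D_1$-MMP on the geometric generic fiber ends with a Mori fiber space. After spreading out, we have for every $(X,B)$ a diagram
\[
S\longleftarrow S_1\dto S_2\xrightarrow{\ h\ }T,\qquad\dim T<\dim S,
\]
with a common resolution $\nu_i\colon\widetilde S\to S_i$ for $i=1,2$, all in a bounded set. Let $D_2$ be the pushforward of $D_1$. The following properties hold.
\begin{itemize}
\item The map $S_1\dto S_2$ extracts no divisor, and $\nu_1^*D_1=\nu_2^*D_2+J$, where $J\ge0$ is exceptional over $S_2$.
\item The general fiber of $h$ is of Fano type, hence rationally connected \cite{Zha06}.
\item There are a very ample divisor $A_T$ on $T$ of bounded degree and a fixed multiple $k\ge2$ of $N$ such that $k(h^*A_T-D_2)$ is Cartier and very ample, of bounded degree.
\end{itemize}

\smallskip
\noindent\emph{Step 2. We construct a log Calabi--Yau fibration over $T$.}
Let $W$ be a resolution of $X$ with a morphism $\psi\colon W\to\widetilde S$, such that $B_W$ and $\psi^*(\nu_1^*\Gamma+J)$ together have simple normal crossing support. Take a general $\Lambda\in|k(h^*A_T-D_2)|$, and define
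\begin{equation}\label{eq: new boundary}
\Xi=\tfrac1k\nu_2^*\Lambda-\nu_1^*\Gamma-J,\qquad \Theta_W=B_W+\psi^*\Xi.
\end{equation}
Then $(W,\Theta_W)$ is log smooth with coefficients less than $1$, and $k(K_W+\Theta_W)$ is linearly equivalent to the pullback of $kA_T$.

Let $f_2\colon X_2\to S_2$ be a $\Qq$-factorial good minimal model of $(W,\Theta_W^+)$ over $S_2$. Since $K_W+\Theta_W^+\sim_{\Qq,S_2}\Theta_W^-$, only components of $\Theta_W^-$ are contracted. The pushforward $R$ of $\Theta_W^-$ is semi-ample over $S_2$. We show that $R=0$.

The horizontal components of $\Theta_W^-$ are exactly the horizontal divisors which are exceptional over $X$. So $R$ has Iitaka dimension zero on the generic fiber of $f_2$, and is therefore vertical. Now let $P$ be a prime divisor on $S_2$. It is a divisor on $S$ or a member of $\mathcal P$, so some prime divisor of $X$ lies over it. Choose such an $E$ with $b_E=m_E\gamma_P$. By \eqref{eq: new boundary}, $\mult_E\Theta_W\ge0$. Thus $E$ is a divisor on $X_2$ which dominates $P$ and is not a component of $R$. This means that $R$ is very exceptional over $S_2$. As $R$ is nef over $S_2$, it is zero by \cite[Lemma 3.3]{Bir12}.

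It follows that $(X_2,\Theta_{X_2})$ is a klt pair crepant to $(W,\Theta_W)$, with $f_2^*\Lambda\le k\Theta_{X_2}$. Moreover, $X$ and $X_2$ have the same prime divisors over the generic point of $S$. By $(*)$, there is a dominant map $S_2\dto R(X)$. It contracts the general fiber of $h$, because $R(X)$ is not uniruled. Hence $(X_2,\Theta_{X_2})\to T$ belongs to $\Mm(d,k,r')$, with $r'$ depending only on $d,N,r$.

\smallskip
\noindent\emph{Step 3. We return to $(X,B)\to S$.}
Let $H_2$ be the strict transform of $H^h$ on $X_2$. Since $\dim T<\dim S$, the induction hypothesis gives an effective divisor $G_2\sim_{\Rr,T}H_2$ and a bounded $H_2$-model
\[
(X_2',\Supp(\Theta_{X_2'}+G_2'))\to T.
\]
The map $X_2'\dto S_2$ is given by a linear system, one member of which is at most $k\Theta_{X_2'}$. This member has bounded degree, so it is contained in a hypersurface section of bounded degree. Therefore the graph of the map has bounded degree. Composing with $S_2\dto\widetilde S$, we see that the normalized graph $Y$ of $X_2'\dto\widetilde S$ is bounded, together with its morphisms to $X_2'$, $\widetilde S$ and $S$.

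Let $\Sigma$ consist of the divisors on $Y$ which are exceptional over $X_2'$, the strict transform of $\Supp(\Theta_{X_2'}+G_2')$, and the preimage of $\Supp\Xi$. It is bounded. By \eqref{eq: new boundary}, $B_Y$ is the crepant pullback of $\Theta_{X_2'}$ minus the pullback of $\Xi$. This gives (a). The generic fibers of $X\to S$ and $X_2\to S_2$ are isomorphic in codimension one, and divisors pulled back from $T$ are trivial on them. So $H\sim_\Rr G_2$ on the generic fiber of $X\to S$. This gives (b).
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: very ample}, the fibrations belong to a fixed set $\Mm(d,N,r)$. We prove the following statement for every member of this set: the ample models over $S$ of all effective $\Rr$-Cartier divisors $H$ on $X$ are bounded, together with their morphisms to $S$.

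Pulling back $H$ does not change its ample model, so for this statement we may replace $(X,B)$ by a terminal model. Proposition \ref{prop: adapted} gives $0\le G\sim_{\Rr,S}H$ and a bounded $H$-model. Let $(Y,\Sigma)$ be a bounded log resolution of this model. Choose $\eta>0$ so small that $(X,B+\eta G)$ is terminal and its coefficients are at most $1-\frac1{2N}$. Here $\eta$ may depend on $X$ and $G$. Let $\De_Y$ be the strict transform of $B+\eta G$ on $Y$. The map $Y\dto X$ extracts no divisor, and the divisors that it contracts have log discrepancy greater than $1$ for $(X,B+\eta G)$. Hence a good minimal model of $(X,B+\eta G)$ over $S$ is a weak log canonical model of $(Y,\De_Y)$. Since $K_X+B+\eta G\sim_{\Rr,S}\eta H$, the ample model of $H$ is the log canonical model of $(Y,\De_Y)$ over $S$. It is bounded by Lemma \ref{le: geography}, applied with $\De_0=B_Y^+$.

Taking $H$ ample shows that $X\to S$ is bounded. The effective integral divisor $NB\sim f^*A-NK_X$ then has bounded degree, and (1) follows. For (2), Theorem \ref{thm: inputs} (1) gives an effective divisor $H\sim_{\Rr,S}K_X+\De$, to which the statement applies.
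\end{proof}

\begin{remark}\label{rmk: sharp}
Condition $(*)$ cannot be weakened to uniruledness. Take the products of $(\Pp^1,\frac12(p_1+\dots+p_5))$ with K3 surfaces of Picard number one and growing degree. The klt condition cannot be weakened to lc, as toric pairs show. Finally, an upper bound for the Iitaka volume is not enough. Let $X$ be a Halphen surface of index $m\ge3$, with general fiber $F\sim-mK_X$. Then $(X,\frac12F)$ has Iitaka volume $\frac12-\frac1m$, while $F$ has degree at least $m$ for every polarization.
\end{remark}

\begin{remark}
Condition $(*)$ is needed only to know that $K_X$ is not pseudo-effective in Case 2. When $B$ is vertical and $K_X$ is pseudo-effective, for example when $X$ is a Calabi--Yau manifold, neither move is available.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: finite}]
Let $(X_0,B_0)$ be a terminal model of a good minimal model of $(X,B)$, with Iitaka fibration $f\colon X_0\to S$. Every minimal model $(X',B')$ of $(X,B)$ is crepant to $(X_0,B_0)$. So there is a birational contraction $X_0\dto X'$ over $S$, and $B'$ is the pushforward of $B_0$.

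The relation $K_{X_0}+B_0\sim_\Rr f^*D$, with $D$ ample, is a system of rational linear equations in finitely many real coefficients. A nearby rational solution gives a klt $\Qq$-boundary $B_1$, with the same support as $B_0$, such that $K_{X_0}+B_1$ is $\Qq$-linearly equivalent to the pullback of an ample divisor. We take $B_1$ so close to $B_0$ that distinct coefficients remain distinct. Let $B_1'$ be its pushforward to $X'$. The pairs $(X',B_1')$ are all crepant to $(X_0,B_1)$, so the fibrations $(X',B_1')\to S$ lie in a single set $\Mm(d,N,r)$. By the proof of Theorem \ref{thm: main}, they are bounded.

By \cite[Theorem B]{Ser26}, a collection of crepant birational good klt weak log canonical models with very ample divisors of bounded degree contains only finitely many isomorphism classes of pairs. By the choice of $B_1$, an isomorphism which preserves the boundaries $B_1'$ also preserves the boundaries $B'$. The corollary follows.
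\end{proof}

\end{document}
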